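\documentclass[11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}

\begin{document}

\title[A short proof of the Gibbs-KMS equivalence]{A short proof of the Gibbs-KMS equivalence for nonlinear Hamiltonian PDE\MakeLowercase{s}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical Kubo-Martin-Schwinger (KMS) condition expresses thermal equilibrium in terms of a Poisson bracket and a vector field. For a large class of nonlinear Hamiltonian PDEs, Z.~Ammari and V.~Sohinger showed that it singles out the Gibbs measure among the measures whose density, relative to the free Gaussian measure, lies in a Gross-Sobolev space. We give an elementary proof of their theorem, in which the Malliavin calculus is replaced by a linear ordinary differential equation on coordinate lines and Kolmogorov's zero-one argument. The proof uses no regularity of the density, so it gives uniqueness among all absolutely continuous KMS states.
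\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec.intro}

The \emph{Kubo-Martin-Schwinger (KMS) condition} describes thermal equilibrium without prescribing a formula for the state. Its classical version is due to G.~Gallavotti and E.~Verboven \cite{GV}. Its equivalence with the Gibbsian description was studied for particle systems in \cite{AGGLM} and for lattice spin systems in \cite{DV}.

\medskip
For Hamiltonian PDEs, the natural candidates for equilibrium are the \emph{Gibbs measures} of \cite{LRS,Bou94,Bou96}. Z.~Ammari and V.~Sohinger \cite{AS} proved that the KMS condition characterizes these measures, in a framework covering the nonlinear Schr\"odinger (NLS) and Hartree equations. With A.~Rout \cite{ARS}, they later obtained a local version for focusing equations by combining Malliavin calculus with irreducibility results for Dirichlet forms. The KMS condition has also been used for the modified Korteweg-de Vries equation \cite{FKV} and derived from one-dimensional Bose gases \cite{AFPR}. Our aim is to give a short, self-contained proof of the main theorem of \cite{AS}.

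\medskip
Here is the statement. Let $h(u)=\frac12\langle u,Au\rangle+h^I(u)$ be a Hamiltonian with vector field $X(u)=-i(Au+\nabla h^I(u))$, and let $\mu_{\beta,0}$ be the centered Gaussian measure with covariance $(\beta A)^{-1}$. The Gibbs measure at inverse temperature $\beta>0$ is
\begin{equation}
\label{eq.gibbs}
\mu_\beta=z_\beta^{-1}\,e^{-\beta h^I}\mu_{\beta,0}\,,\qquad z_\beta=\int e^{-\beta h^I}\,d\mu_{\beta,0}\,.
\end{equation}
Suppose that $h^I$ is in the Gross-Sobolev space $\mathbb D^{1,2}(\mu_{\beta,0})$ and that $e^{-\beta h^I}\in L^2(\mu_{\beta,0})$. Then \cite[Theorem 4.14]{AS} states that a probability measure $\varrho\,\mu_{\beta,0}$ with $\varrho\in\mathbb D^{1,2}(\mu_{\beta,0})$ is a KMS state exactly when it equals $\mu_\beta$. We obtain this, without the assumption $\varrho\in\mathbb D^{1,2}(\mu_{\beta,0})$, as Corollary \ref{cor.AS}. It follows from Theorem \ref{thm.main}, where the only hypothesis on the interaction is $h^I\in\mathbb D^{1,1}(\mu_{\beta,0})$.

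\medskip
Formally, the KMS condition reads $\nabla\varrho+\beta\varrho\nabla h^I=0$, so that
$$
w=\varrho\,e^{\beta h^I}
$$
should be constant. The obstacle is that $w$ is not known to be integrable, and hence cannot be differentiated in a Gross-Sobolev space. The proof in \cite{AS} passes to logarithms. It first derives the equation for $\varrho$ from the KMS property of $\mu_{\beta,0}$. It then mixes $\varrho$ with the Gibbs density to make it positive, places the logarithm of the mixture in $\mathbb D^{1,2}(\mu_{\beta,0})$ by two truncations and a chain rule, and concludes with the Wiener chaos decomposition. That $\mu_\beta$ is a KMS state is a separate theorem, proved by truncation and Gaussian integration by parts in $\mathbb D^{1,2}(\mu_{\beta,0})$.

We need none of these steps, because the obstacle disappears on a line. On almost every line parallel to a coordinate axis, $h^I$ is locally absolutely continuous, so $e^{\beta h^I}$ is locally bounded and is an ordinary integrating factor. Both directions of the theorem then come from one chain of equivalences:
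\begin{align*}
\mu \text{ is a KMS state}
&\iff \mu \text{ satisfies an integration by parts formula in each coordinate}\\
&\iff w \text{ is constant on almost every coordinate line}\\
&\iff w \text{ is constant.}
\end{align*}
The first is an algebraic identity, and the second is Fubini's theorem together with a linear differential equation on $\R$. The third is the zero-one law, for which $w$ only has to be measurable.

\medskip
These tools are classical, and our contribution is to observe that they suffice. Testing the KMS condition with a localized coordinate function is the device used in \cite[Theorem 4.2]{AS} for finite dimensional systems. Absolute continuity of Gaussian Sobolev functions along lines goes back to Kusuoka and Sugita \cite{Kus,Sug}. Reading an integration by parts formula on the conditional measures on lines is standard for Dirichlet forms and differentiable measures, see Albeverio, Kusuoka and R\"ockner \cite{AKuR} and Bogachev \cite[Chapters 3 and 6]{Bog}. For related characterizations of Gibbs measures, see \cite{AKoR} on lattices and \cite{BDV} on the real line. The last step is the tail triviality argument of the theory of Gibbs specifications \cite[Chapter 7]{Geo}. No result from these works is assumed in the proof.

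\bigskip
\emph{Overview of the article:} Section \ref{sec.kms} fixes the framework and proves the first equivalence. Section \ref{sec.equiv} proves the other two and deduces the theorem. Section \ref{sec.pde} records two consequences for the NLS and Hartree equations.

\section{KMS states and integration by parts}
\label{sec.kms}

The setting is that of \cite[Sections 4.2 and 4.3]{AS}, written in real coordinates.

\subsection{Framework}
Fix $\beta>0$. Let $A\geq c>0$ be a self-adjoint operator with compact resolvent on a separable complex Hilbert space $H$. Let $(e_j)_{j\geq1}$ be an orthonormal basis with $Ae_j=\lambda_je_j$, and suppose that $\sum_{j}\lambda_j^{-1-s}<\infty$ for some $s\geq0$.

\bigskip
\emph{Coordinates:} We write $\langle\cdot,\cdot\rangle$ for the real part of the inner product, and set $e_{-j}=ie_j$ and $\lambda_{-j}=\lambda_j$ for $j\geq1$. With $\Z^*=\Z\setminus\{0\}$, the family $(e_k)_{k\in\Z^*}$ is a real orthonormal basis of $H$, with coordinates $x_k(u)=\langle u,e_k\rangle$. For $r\in\R$, let $H^r$ be the Hilbert space of series $\sum_k x_ke_k$ with $\sum_k\lambda_k^r x_k^2<\infty$. The phase-space is $H^{-s}$. Its Borel $\sigma$-algebra is generated by the coordinates, so a finite signed measure on it is determined by its finite dimensional marginals. The same holds on each hyperplane
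$$
Y_k=\{y\in H^{-s}: x_k(y)=0\}\,.
$$

\medskip
\emph{Gaussian measure:} Let $\mu_{\beta,0}$ be the probability measure on $H^{-s}$ under which the $x_k$ are independent centered Gaussian variables with variances $(\beta\lambda_k)^{-1}$. Writing $u=y+te_k$ with $(y,t)\in Y_k\times\R$, we have by independence
\begin{equation}
\label{eq.prod}
d\mu_{\beta,0}(u)=g_k(t)\,dt\,d\nu_k(y)\,,\qquad g_k(t)=\Big(\frac{\beta\lambda_k}{2\pi}\Big)^{1/2}e^{-\beta\lambda_kt^2/2}\,,
\end{equation}
where $\nu_k$ is the law of $y$.

\bigskip
\emph{Test functions and Poisson bracket:} Let $\pi_n=(x_k)_{0<|k|\leq n}$ and
$$
\mathscr C_n=\{\varphi\circ\pi_n:\varphi\in\mathscr C_c^\infty(\R^{2n})\}\,,\qquad
\mathscr C^\infty_{c,cyl}(H^{-s})=\bigcup_{n\geq1}\mathscr C_n\,.
$$
Denoting by $\partial_k$ the derivative along $e_k$, we set for such functions
$$
\nabla F=\sum_{k\in\Z^*}\partial_kF\,e_k\,,\qquad
\{F,G\}=\sum_{j\geq1}\big(\partial_jF\,\partial_{-j}G-\partial_{-j}F\,\partial_jG\big)\,.
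$$

\begin{defn}[Gross-Sobolev spaces]
\label{def.GS}
Let $1\leq p<\infty$. A function $f$ belongs to $\mathbb D^{1,p}(\mu_{\beta,0})$ if there are $f_n$ in the linear span of $\mathscr C^\infty_{c,cyl}(H^{-s})$ such that $f_n\to f$ in $L^p(\mu_{\beta,0})$ and $\nabla f_n$ converges in $L^p(\mu_{\beta,0};H^{-s})$. The limit is denoted by $\nabla f$, and $\partial_kf=\langle\nabla f,e_k\rangle$.
\end{defn}

Clearly $\mathbb D^{1,2}(\mu_{\beta,0})\subseteq\mathbb D^{1,1}(\mu_{\beta,0})$. We always fix everywhere finite Borel representatives of functions. The next lemma is all that we need to know about these spaces. It also shows that $\nabla f$ does not depend on the sequence $(f_n)$.

\begin{lemma}
\label{lem.line}
Let $f\in\mathbb D^{1,1}(\mu_{\beta,0})$ and $k\in\Z^*$. For $\nu_k$-almost every $y$, the function $t\mapsto f(y+te_k)$ agrees almost everywhere with a locally absolutely continuous function whose derivative is $\partial_kf(y+te_k)$.
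\end{lemma}

\begin{proof}
After passing to a subsequence in Definition \ref{def.GS}, the sum $\sum_n\big(|f_n-f|+|\partial_kf_n-\partial_kf|\big)$ is $\mu_{\beta,0}$-integrable. By \eqref{eq.prod}, it is locally integrable on the line $y+\R e_k$ for $\nu_k$-almost every $y$. On such a line $f_n\to f$ and $\partial_kf_n\to\partial_kf$ in $L^1_{\rm loc}(\R)$. Hence the restriction of $f$ lies in $W^{1,1}_{\rm loc}(\R)$ and has the stated derivative.
\end{proof}

\subsection{The KMS condition}
Let $h^I\in\mathbb D^{1,1}(\mu_{\beta,0})$ be real-valued. The vector field $X:H^{-s}\to H^{-s-2}$ of the system is
\begin{equation}
\label{eq.X}
X(u)=-i\big(Au+\nabla h^I(u)\big)=\sum_{j\geq1}\big(b_{-j}(u)\,e_j-b_j(u)\,e_{-j}\big)\,,\qquad b_k=\lambda_kx_k+\partial_kh^I\,.
\end{equation}

\begin{defn}[KMS states]
\label{def.KMS}
A Borel probability measure $\mu$ on $H^{-s}$ is a $(\beta,X)$-KMS state if the components of $X$ are integrable, that is,
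\begin{equation}
\label{eq.int}
b_k\in L^1(\mu)\qquad\text{for all }k\in\Z^*\,,
\end{equation}
and if, for all $F,G\in\mathscr C^\infty_{c,cyl}(H^{-s})$,
\begin{equation}
\label{eq.KMS}
\int_{H^{-s}}\{F,G\}\,d\mu=\beta\int_{H^{-s}}\langle\nabla F,X\rangle\,G\,d\mu\,.
\end{equation}
\end{defn}

\begin{remark}
\label{rem.int}
In \cite[Definition 2.3]{AS}, integrability of $\langle f,X\rangle$ is required for every test vector $f$, not only for basis vectors. Both requirements are automatic when $h^I\in\mathbb D^{1,2}(\mu_{\beta,0})$ and $\mu$ has a density in $L^2(\mu_{\beta,0})$, as in \cite[Theorem 4.14]{AS}. Indeed, $\|X\|_{H^{-s-2}}$ is then in $L^2(\mu_{\beta,0})$, hence in $L^1(\mu)$ by the Cauchy-Schwarz inequality.
\end{remark}

Set $D_kG=\partial_kG-\beta\,b_k\,G$.

\begin{lemma}
\label{lem.ibp}
A Borel probability measure $\mu$ satisfying \eqref{eq.int} is a $(\beta,X)$-KMS state if and only if, for every $k\in\Z^*$,
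\begin{equation}
\label{eq.ibp}
\int_{H^{-s}}D_kG\,d\mu=0\qquad\text{for all }n\geq|k|\text{ and }G\in\mathscr C_n\,.
\end{equation}
\end{lemma}

\begin{proof}
For $F\in\mathscr C_m$ and $G\in\mathscr C_n$, formula \eqref{eq.X} and the symmetry of second derivatives give
\begin{align*}
\{F,G\}-\beta\langle\nabla F,X\rangle\,G
&=\sum_{j=1}^m\big(\partial_jF\,D_{-j}G-\partial_{-j}F\,D_jG\big)\\
&=\sum_{j=1}^m\big(D_{-j}(G\,\partial_jF)-D_j(G\,\partial_{-j}F)\big)\,.
\end{align*}
Since $G\,\partial_{\pm j}F\in\mathscr C_{\max(m,n)}$, the second line shows that \eqref{eq.ibp} implies \eqref{eq.KMS}. Conversely, given $n\geq|k|$ and $G\in\mathscr C_n$, choose $F\in\mathscr C_n$ equal to $x_{-k}$ near the support of $G$. The first line is then $\pm D_kG$, so \eqref{eq.KMS} implies \eqref{eq.ibp}.
\end{proof}

\section{Proof of the Gibbs-KMS equivalence}
\label{sec.equiv}

We solve \eqref{eq.ibp} first on the real line and then on the phase-space.

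\subsection{One dimension}

\begin{lemma}
\label{lem.ode}
Let $U:\R\to\R$ be locally absolutely continuous, and let $p$ and $U'p$ belong to $L^1(\R)$. Then $pe^U$ is almost everywhere constant if and only if
$$
\int_\R(\phi'-U'\phi)\,p\,dt=0\qquad\text{for all }\phi\in\mathscr C_c^\infty(\R)\,.
$$
\end{lemma}

\begin{proof}
The displayed condition says that $p'=-U'p$ in the sense of distributions, and multiples of $e^{-U}$ solve this equation. Conversely, a solution $p$ has an integrable derivative, hence an absolutely continuous representative. For this representative, $pe^U$ is locally absolutely continuous and $(pe^U)'=(p'+U'p)e^U=0$ almost everywhere.
\end{proof}

\subsection{Infinite dimensional systems}

\begin{proposition}
\label{prop.lines}
Let $h^I\in\mathbb D^{1,1}(\mu_{\beta,0})$, let $\mu=\varrho\,\mu_{\beta,0}$ be a probability measure satisfying \eqref{eq.int}, and set $w=\varrho\,e^{\beta h^I}$. Fix $k\in\Z^*$. Then \eqref{eq.ibp} holds if and only if, for $\nu_k$-almost every $y$, the function $t\mapsto w(y+te_k)$ is almost everywhere constant.
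\end{proposition}

\begin{proof}
For $y\in Y_k$, put
$$
p_y(t)=\varrho(y+te_k)\,g_k(t)\,,\qquad U_y(t)=\beta\Big(\frac{\lambda_kt^2}{2}+h^I(y+te_k)\Big)\,,
$$
so that $p_y(t)\,e^{U_y(t)}=g_k(0)\,w(y+te_k)$. Lemma \ref{lem.ode} applies to $(U_y,p_y)$ for $\nu_k$-almost every $y$. Indeed, by Lemma \ref{lem.line} we may replace $U_y$ by a locally absolutely continuous representative, with $U_y'(t)=\beta\,b_k(y+te_k)$. Moreover, $p_y$ and $U_y'p_y$ are integrable by \eqref{eq.prod}, \eqref{eq.int} and Fubini's theorem. Define
$$
I_y(\phi)=\int_\R(\phi'-U_y'\phi)\,p_y\,dt\,,\qquad\phi\in\mathscr C_c^\infty(\R)\,.
$$
By Lemma \ref{lem.ode}, we must show that \eqref{eq.ibp} holds if and only if $I_y=0$ for $\nu_k$-almost every $y$.

For $n\geq|k|$ and $G\in\mathscr C_n$, the function $G_y(t)=G(y+te_k)$ is in $\mathscr C_c^\infty(\R)$, and Fubini's theorem gives
\begin{equation}
\label{eq.fubini}
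\int_{H^{-s}}D_kG\,d\mu=\int_{Y_k}I_y(G_y)\,d\nu_k(y)\,.
\end{equation}
Thus \eqref{eq.ibp} holds if $I_y=0$ for almost every $y$.

Conversely, assume \eqref{eq.ibp} and fix $\phi\in\mathscr C_c^\infty(\R)$. In \eqref{eq.fubini} take $G(y+te_k)=\phi(t)\psi(y)$, where $\psi$ is any smooth compactly supported function of the $2n-1$ components of $\pi_n$ other than $x_k$. Since $\psi$ and $n\geq|k|$ are arbitrary, all finite dimensional marginals of the finite signed measure $I_y(\phi)\,d\nu_k(y)$ vanish. Hence $I_y(\phi)=0$ for almost every $y$. One null set serves for all $\phi$, because $I_y$ is continuous for the norm $\|\phi\|_\infty+\|\phi'\|_\infty$, and $\mathscr C_c^\infty(\R)$ is separable for this norm.
\end{proof}

\begin{thm}
\label{thm.main}
Let $h^I\in\mathbb D^{1,1}(\mu_{\beta,0})$. Let $\mu$ be a Borel probability measure on $H^{-s}$ which satisfies \eqref{eq.int} and is absolutely continuous with respect to $\mu_{\beta,0}$. Then $\mu$ is a $(\beta,X)$-KMS state if and only if $z_\beta<\infty$ and $\mu$ is the Gibbs measure \eqref{eq.gibbs}.
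\end{thm}

\begin{proof}
Write $\mu=\varrho\,\mu_{\beta,0}$ and $w=\varrho\,e^{\beta h^I}$. By Lemma \ref{lem.ibp} and Proposition \ref{prop.lines}, $\mu$ is a KMS state if and only if, for every $k$, the function $w$ is almost everywhere constant on $\nu_k$-almost every line $y+\R e_k$. This is the case when $\mu=\mu_\beta$, since then $w=z_\beta^{-1}$ almost everywhere.

Conversely, suppose that $w$ has this property, and let $W=\arctan w$. Denote by $\mathbb E_k$ the integration of the coordinate $x_k$ against $g_k$. By \eqref{eq.prod}, this is a well-defined operator on $L^\infty(\mu_{\beta,0})$, and $\mathbb E_kW=W$ for every $k$. Hence, for every $n$,
$$
W=\Big(\prod_{0<|k|\leq n}\mathbb E_k\Big)W\qquad\mu_{\beta,0}\text{-almost everywhere}\,.
$$
The right hand side depends only on $(x_k)_{|k|>n}$, so $W$ is independent of $\pi_n$ under $\mu_{\beta,0}$. Therefore all finite dimensional marginals of $\big(W-\int W\,d\mu_{\beta,0}\big)\mu_{\beta,0}$ vanish, and $W$ is almost everywhere constant. Thus $\varrho=Ce^{-\beta h^I}$ almost everywhere, for some constant $C\in[0,\infty)$. Since $\varrho$ has integral one, $C>0$ and $z_\beta=C^{-1}<\infty$.
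\end{proof}

The following corollary contains \cite[Theorem 4.14]{AS}.

\begin{cor}
\label{cor.AS}
Let $h^I\in\mathbb D^{1,2}(\mu_{\beta,0})$ and $e^{-\beta h^I}\in L^2(\mu_{\beta,0})$. Then $\mu_\beta$ is a $(\beta,X)$-KMS state, and no other $(\beta,X)$-KMS state is absolutely continuous with respect to $\mu_{\beta,0}$. In particular, a probability measure with density in $\mathbb D^{1,2}(\mu_{\beta,0})$ is a $(\beta,X)$-KMS state if and only if it equals $\mu_\beta$.
\end{cor}

\begin{proof}
Condition \eqref{eq.int} holds for $\mu_\beta$ by Remark \ref{rem.int}, and for every KMS state by definition. Now apply Theorem \ref{thm.main}.
\end{proof}

\begin{remark}
The existence result \cite[Theorem 4.11]{AS} is also covered: $\mu_\beta$ is a KMS state as soon as $h^I\in\mathbb D^{1,1}(\mu_{\beta,0})$, $z_\beta<\infty$ and $\partial_kh^I\in L^1(\mu_\beta)$ for all $k$. By Theorem \ref{thm.main}, it suffices to check that $x_k\in L^1(\mu_\beta)$. For $n\geq|k|$, the coordinate $x_k$ is bounded on the support of any $G\in\mathscr C_n$. So \eqref{eq.fubini} is valid for $\mu_\beta$, and it gives \eqref{eq.ibp} because $p_y$ is a multiple of $e^{-U_y}$. Take $G=\tanh(x_k)\,\chi(\pi_n/R)$ with $0\leq\chi\in\mathscr C_c^\infty(\R^{2n})$ and $\chi(0)=1$. Then
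$$
\beta\lambda_k\int x_kG\,d\mu_\beta=\int\big(\partial_kG-\beta\,G\,\partial_kh^I\big)\,d\mu_\beta
$$
stays bounded as $R\to\infty$. By Fatou's lemma $x_k\tanh(x_k)$ is integrable, and hence so is $x_k$.
\end{remark}

\section{Applications to nonlinear PDEs}
\label{sec.pde}

We end with two consequences of the weaker hypotheses. Take $H=L^2(\T^d)$, $A=-\Delta+1$ and $s\geq0$ with $s>\frac d2-1$. In this section only, we rely on \cite{AS}, for the estimates on specific nonlinearities.

\subsection{Defocusing equations}
Let $h^I$ be one of the interactions of \cite[Section 5.1]{AS}. These correspond to the defocusing NLS equation for $d=1,2$ and the defocusing Hartree equation for $d=1,2,3$, with Wick ordering when $d\geq2$. By \cite[Corollary 5.3 (ii)]{AS}, we have $h^I\in\mathbb D^{1,2}(\mu_{\beta,0})$ and $e^{-\beta h^I}\in L^2(\mu_{\beta,0})$. Corollary \ref{cor.AS} therefore gives the following.

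\begin{cor}
For each of these equations, $\mu_\beta$ is the only $(\beta,X)$-KMS state which is absolutely continuous with respect to $\mu_{\beta,0}$.
\end{cor}

As in \cite{AS}, nothing is claimed about measures which are not absolutely continuous. In the present framework $\nabla h^I$ is only defined $\mu_{\beta,0}$-almost everywhere.

\subsection{The focusing NLS equation}
Let $d=1$ and $s=0$, let $q\geq4$ be an even integer, and let
$$
h^I(u)=-\frac1q\int_\T|u|^q\,dx\,.
$$
This functional belongs to $\mathbb D^{1,1}(\mu_{\beta,0})$ by \cite[Proposition 5.1]{AS}. The next statement explains why a localized KMS condition, as in \cite[Section 5.3]{AS} and \cite{ARS}, is needed here.

\begin{cor}
For every $\beta>0$, this system has no $(\beta,X)$-KMS state which is absolutely continuous with respect to $\mu_{\beta,0}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm.main}, it suffices to check the well-known fact that $z_\beta=\infty$. H\"older's inequality gives $-h^I\geq a|x_1|^q$ for some $a>0$, and so $z_\beta\geq\int_\R e^{\beta a|t|^q}g_1(t)\,dt=\infty$.
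\end{proof}

\end{document}
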